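\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\kK}{{\mathcal K}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\sm}{{\setminus}}

\begin{document}
\title[Flag vectors of balanced 4-polytopes]{Balanced 4-polytopes,
3-spheres and the linear inequalities for their flag vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
All linear inequalities satisfied by the flag vectors of balanced simplicial
4-polytopes are determined. The closed convex hull of these vectors is a
7-dimensional cone with 16 facets and 14 extreme rays, and it does not grow if
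polytopes are replaced by 3-spheres or by closed connected 3-manifolds. In any
closed cone lying, apart from its apex, in the interior, all but finitely many
integer points come from polytopes. The linear inequalities for balanced
3-spheres which are flag complexes are determined as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A simplicial complex of dimension $d-1$ is \emph{balanced} if its vertices are
colored with the elements of $[d] = \{1, 2,\dots,d\}$ so that the endpoints of
each edge have different colors. A simplicial $d$-polytope is balanced if its
boundary complex is. Counting faces according to their sets of colors gives the
\emph{flag $f$-vector} $(f_S)_{S \subseteq [d]}$ and the equivalent \emph{flag
$h$-vector} $(h_S)_{S \subseteq [d]}$. These were introduced by Stanley
\cite{St1}, and for Cohen--Macaulay complexes their possible values were found in
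\cite{St1, BFS}. For polytopes and spheres no counterpart of the $g$-theorem is
known. The linear equations are understood \cite{BM} and several families of
inequalities have been proved \cite{GKN, KN, JM, Ob}, but to our knowledge no
list of inequalities has been shown to be complete in any dimension $d \ge 4$.

In this paper we find the complete list for $d=4$. In this case the flag vector
is determined by the seven numbers
\[ h(\Delta) = (h_1, h_2, h_3, h_4; \, h_{12}, h_{13}, h_{14}), \]
where the subscripts are sets of colors, and $h_{ij} = h_{kl}$ whenever
$\{i, j, k, l\} = [4]$.

\begin{theorem}
The closed convex hull of the vectors $h(\Delta)$ is the same whether $\Delta$
ranges over the boundary complexes of balanced $4$-polytopes, over the balanced
$3$-spheres or over the balanced closed connected $3$-manifolds. It is defined by
the inequalities
\begin{align}
h_i &\ge 1, \label{in1} \\
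h_{ik} + h_{il} - h_{ij} &\ge 1 + h_i + h_j - h_k - h_l, \label{in2} \\
h_{ik} + h_{il} &\ge h_i + h_j, \label{in3}
\end{align}
where $\{i, j, k, l\} = [4]$. It is a $7$-dimensional cone with apex
$(1,\dots,1)$, having $4+6+6 = 16$ facets and $14$ extreme rays.
\label{thm:main}
\end{theorem}

We also show that, away from the boundary of this cone, there are no further
restrictions on large flag vectors, whether nonlinear or arithmetic (Theorem
\ref{thm:lattice}), and we solve the same problem for balanced 3-spheres which
are flag complexes (Theorem \ref{thm:flag}). We do not determine the exact set of
flag vectors (see Remark \ref{rem:exact}), and we make no claim for $d \ge 5$.

The relation to earlier work is as follows. Inequalities (\ref{in1}) and
(\ref{in2}) are easy; the second holds because every edge lies in at least four
tetrahedra. For spheres, (\ref{in3}) is a special case of an inequality of Oba
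\cite{Ob}, obtained by merging the colors $i$ and $j$. Oba's proof goes through
a multigraded Lefschetz theorem, and we give a counting argument which applies to
all 3-manifolds. The sum of the six inequalities (\ref{in3}) is the balanced
lower bound theorem in this dimension \cite{GKN, KN}. The main point of Theorem
\ref{thm:main} is that there are \emph{no other} inequalities.

Theorem \ref{thm:main} may be compared with the problem of describing the flag
vectors of arbitrary 4-polytopes \cite{Ba, Zi2}, which are those of their
barycentric subdivisions. The known solution for regular CW-spheres is Stanley's
theorem on the {\bf cd}-index \cite{St2}, and the additional convexity
requirement makes the problem much harder. In the balanced setting, by contrast,
convexity contributes no linear inequality at all. Barycentric subdivisions lie
on a face of codimension three of our cone.

\section{Background}
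\label{back}

This section fixes notation and recalls the constructions we need. General
references are \cite{St3, Zi1}. Whenever the letters $i, j, k, l$ appear
together, they denote the four elements of $[4]$ in some order.

\vspace{0.1 in}
\noindent
{\bf Flag vectors.}
Let $\Delta$ be a balanced complex of dimension 3. For $S \subseteq [4]$ let
$f_S$ be the number of faces whose set of colors is $S$, and let
\[ h_S = \sum_{T \subseteq S} \, (-1)^{|S \sm T|} f_T. \]
We abbreviate $f_{\{i\}}$ to $f_i$ and $f_{\{i,j\}}$ to $f_{ij}$, and likewise
for larger sets and for $h$. Thus $f_i$ is the number of vertices of color $i$.

By a \emph{3-manifold} we mean a finite simplicial complex which triangulates a
closed connected 3-dimensional manifold. In such a complex every triangle lies in
exactly two tetrahedra, the link of every vertex is a 2-sphere, and any two
tetrahedra are joined by a sequence of tetrahedra in which consecutive ones share
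a triangle. It is convenient to shift the flag $h$-numbers and work with
\[ x_i = h_i - 1 = f_i - 2, \qquad y_{ij} = h_{ij} - 1 = f_{ij} - f_i - f_j. \]
All of these vanish for the boundary of the 4-dimensional cross-polytope. The
following lemma is a case of the generalized Dehn--Sommerville equations
\cite{BM}.

\begin{lemma}
For a balanced $3$-manifold we have $y_{ij} = y_{kl}$, $f_{ijk} = f_{1234}/2$ and
\begin{equation}
f_{1234}/2 = y_{12} + y_{13} + y_{14} + x_1 + x_2 + x_3 + x_4 + 8.
\label{ds}
\end{equation}
\label{lem:ds}
\end{lemma}
\begin{proof}
Every tetrahedron contains one triangle with colors $i, j, k$ and every triangle
lies in two tetrahedra, so $f_{ijk} = f_{1234}/2$. Summing Euler's formula over
the links of the vertices of color $i$ gives
\[ f_{ij} + f_{ik} + f_{il} = f_{1234}/2 + 2 f_i. \]
Adding these equations for $i$ and $j$ and subtracting those for $k$ and $l$
gives $f_{ij} - f_{kl} = f_i + f_j - f_k - f_l$, that is, $y_{ij} = y_{kl}$. The
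equation for $i=1$ is (\ref{ds}).
\end{proof}

The flag vector of $\Delta$ is therefore recorded by the point
\[ v(\Delta) = (x_1, x_2, x_3, x_4; \, y_{12}, y_{13}, y_{14}) =
h(\Delta) - (1,\dots,1) \]
of $\ZZ^7$. We regard $x_i$ and $y_{ij} = y_{kl}$ as coordinate functions on
$\RR^7$. Permutations of the colors act on $\RR^7$ in the obvious way.

\vspace{0.1 in}
\noindent
{\bf Three constructions.}
We call a complex \emph{polytopal} if it is isomorphic to the boundary complex of
a simplicial polytope, and a \emph{flag complex} if every set of pairwise
adjacent vertices is a face.

\noindent
(a) Let $C_n$ denote the cycle with $n \ge 4$ vertices. The join $C_m \ast C_n$
is a flag complex. It is polytopal, being the boundary complex of the free sum of
two polygons.

\noindent
(b) The \emph{stellar subdivision} of an edge $ab$ removes all faces containing
$ab$ and inserts the cone, with a new apex, over $\{a, b\} \ast \lk(ab)$, where
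$\{a, b\}$ stands for two nonadjacent points. This operation preserves
polytopality \cite{ES}. It also preserves flagness. Indeed, a clique avoiding the
new vertex is an old face not containing $ab$, and the other vertices of a clique
containing the new vertex span a face of $\{a, b\} \ast \lk(ab)$.

\noindent
(c) A \emph{balanced connected sum} $\Delta \# \Delta'$ is formed by choosing a
tetrahedron in each of $\Delta$ and $\Delta'$, identifying the two so that colors
match, and deleting the common tetrahedron. A connected sum of polytopal
complexes is polytopal, since two simplicial polytopes can be glued along any two
facets, with any matching of the vertices, after a projective transformation
\cite[Chapter 8]{Zi1}. The numbers $f_i$ and $f_{ij}$ of $\Delta \# \Delta'$ are
one less than the sums of those of $\Delta$ and $\Delta'$. Hence
\begin{equation}
h(\Delta \# \Delta') = h(\Delta) + h(\Delta').
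\label{sum}
\end{equation}

\section{Inequalities and extremal polytopes}
\label{ineq}

We define linear functionals on $\RR^7$ by
\begin{align*}
e_{ij} &= y_{ik} + y_{il} - y_{ij} + x_k + x_l - x_i - x_j, \\
r_{ij} &= y_{ik} + y_{il} - x_i - x_j, \\
\gamma &= 2 (y_{12} + y_{13} + y_{14}) - 2 (x_1 + x_2 + x_3 + x_4).
\end{align*}
Since $y_{ik} + y_{il} = y_{jl} + y_{jk}$, the functionals $e_{ij}$ and $r_{ij}$
depend only on the unordered pair $\{i, j\}$. They are related by
\begin{equation}
4 r_{ij} = \gamma + 2 e_{ij}.
\label{rel}
\end{equation}
Let
\[ \kK = \{ z \in \RR^7: \ x_i (z) \ge 0, \ e_{ij} (z) \ge 0 \text{ and }
r_{ij} (z) \ge 0 \text{ for all } i \ne j \}. \]
Inequalities (\ref{in1}), (\ref{in2}) and (\ref{in3}) say exactly that
$v(\Delta) \in \kK$.

\begin{proposition}
If $\Delta$ is a balanced $3$-manifold then $v(\Delta) \in \kK$.
\label{prop:ineq}
\end{proposition}
\begin{proof}
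A triangle which misses the color $i$ lies in two tetrahedra, so $f_i \ge 2$ and
$x_i \ge 0$.

The link of an edge with colors $i, j$ is a cycle colored alternately with $k$
and $l$, so it has at least four edges. Every tetrahedron contains exactly one
edge with colors $i, j$. By (\ref{ds}),
\begin{equation}
e_{ij} = f_{1234}/2 - 2 f_{ij} = \frac{1}{2} \, \sum_{E} \, (\deg E - 4) \ge 0,
\label{deg}
\end{equation}
where $E$ runs through the edges with colors $i, j$ and $\deg E$ is the number of
tetrahedra containing $E$.

Because $y_{il} = y_{jk}$, the inequality $r_{ij} \ge 0$ is equivalent to
\begin{equation}
f_{ik} + f_{jk} \ge 2 (f_i + f_j + f_k) - 4.
\label{bip}
\end{equation}
Two tetrahedra with a common triangle either have the same vertex of color $l$,
or have vertices of color $l$ whose links both contain that triangle. Hence the
vertices of color $l$ can be listed as $w_1, w_2,\dots,w_m$ so that for $t \ge 2$
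the link of $w_t$ shares a triangle with the link of an earlier vertex. Let $V_t$
be the vertex set of $\lk(w_t)$, and let $G_t$ be the graph on $V_t$ formed by
the edges of $\lk(w_t)$ which have an endpoint of color $k$. This graph is
planar and bipartite. The 2-sphere $\lk(w_t)$ has $2|V_t| - 4$ triangles, each
triangle contains two edges of $G_t$, and each edge lies in two triangles. Thus
$G_t$ has exactly $2|V_t| - 4$ edges.

For $t \ge 2$ let $U_t = V_t \cap (V_1 \cup \cdots \cup V_{t-1})$. Since
$|U_t| \ge 3$, the planar bipartite graph induced by $G_t$ on $U_t$ has at most
$2|U_t| - 4$ edges. Therefore at least $2|V_t \sm U_t|$ edges of $G_t$ have an
endpoint outside $U_t$, and none of these belongs to $G_1,\dots,G_{t-1}$. The
union of the graphs $G_t$ thus has at least
\[ 2|V_1| - 4 + 2 \, \sum_{t=2}^m \, |V_t \sm U_t| =
2|V_1 \cup \cdots \cup V_m| - 4 \]
edges. Every vertex of color $i$, $j$ or $k$ lies in some $V_t$, so (\ref{bip})
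follows.
\end{proof}

The last argument follows the pattern of Kalai's proof of the lower bound theorem
\cite{Ka}, in which vertex links are glued together one at a time. The count
$2n-4$ for a graph with $n$ vertices is that of bipartite rigidity \cite{KNN}.

We now describe fourteen vectors, which will turn out to span the extreme rays of
$\kK$. They are the images of the following four under permutations of the
colors. There are six vectors $J_{ij}$, three vectors $Q_{ij} = Q_{kl}$, four
vectors $B_i$ and the vector $S$.
\[ \begin{array}{l|l|r}
(x_1, x_2, x_3, x_4; \, y_{12}, y_{13}, y_{14}) & \text{nonzero values of the }
e_{ij} & \gamma \\ \hline
J_{12} = (1, 1, 0, 0; \, 0, 1, 1) & e_{34} = 4 & 0 \\
Q_{12} = (0, 0, 0, 0; \, 0, 1, 1) & e_{12} = e_{34} = 2 & 4 \\
B_1 = (1, 0, 0, 0; \, 1, 1, 1) & e_{23} = e_{24} = e_{34} = 2 & 4 \\
S = (1, 1, 1, 1; \, 1, 1, 1) & \text{all six equal } 1 & -2
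\end{array} \]
The table and (\ref{rel}) show that all fourteen lie in $\kK$.

\begin{example} {\rm
Let $m, n \ge 2$. Color $C_{2m}$ alternately with $1, 2$ and $C_{2n}$ alternately
with $3, 4$. The join has $f_1 = f_2 = m$, $f_3 = f_4 = n$, $f_{12} = 2m$ and
$f_{13} = f_{14} = mn$, so
\[ v(C_{2m} \ast C_{2n}) = (m-2, \, m-2, \, n-2, \, n-2; \ 0, \ mn-m-n, \
mn-m-n). \]
For $n=2$ this equals $(m-2) J_{12}$. For $m = n$, after division by $n^2$, it
tends to $Q_{12}$ as $n \to \infty$.
}
\label{ex1}
\end{example}

\begin{example} {\rm
Let $m, n \ge 2$, and label the vertices of $C_{2m}$ and $C_{2n}$ cyclically as
$a_1,\dots,a_{2m}$ and $b_1,\dots,b_{2n}$. Every tetrahedron of $C_{2m} \ast
C_{2n}$ contains exactly one edge $a_s b_t$ with $s$ and $t$ both even. Let
$\Sigma_{m,n}$ be obtained by stellarly subdividing all $mn$ of these edges. It
is a polytopal flag complex. The new vertex on $a_s b_t$ has the six neighbors
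$a_{s-1}, a_{s+1}, b_{t-1}, b_{t+1}, a_s, b_t$.

Give the new vertices color 1, the $a_s$ with $s$ odd color 2, and the $b_t$ with
$t$ odd color 3. No two of the remaining vertices are adjacent any longer, and we
give all of them color 4. Thus $\Sigma_{m,n}$ is balanced, with
$(f_1, f_2, f_3, f_4) = (mn, m, n, m+n)$. Each vertex of color 1 has two
neighbors of every other color, so $f_{12} = f_{13} = f_{14} = 2mn$ and
\[ v(\Sigma_{m,n}) = (mn-2, \, m-2, \, n-2, \, m+n-2; \ mn-m, \ mn-n, \
mn-m-n). \]
For $m = n$, after division by $n^2$, this tends to $B_1$ as $n \to \infty$.
}
\label{ex2}
\end{example}

\begin{example} {\rm
The boundary complex $C_4 \ast C_4$ of the cross-polytope has $h$ equal to $S$.
By (\ref{sum}), a balanced connected sum of $n$ copies of it is a polytopal
complex with $v = (n-1) S$. These are the stacked cross-polytopal spheres of
\cite{KN}.
}
\label{ex3}
\end{example}

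\section{The cone of flag vectors}
\label{cone}

Let $u = (1, 1, 1, 1; \, 0, 0, 0)$. We study $\kK$ through its intersections with
the lines parallel to $u$.

\begin{lemma}
Two points of $\RR^7$ have the same values of all six functionals $e_{ij}$ if and
only if they differ by a multiple of $u$.
\label{lem:kernel}
\end{lemma}
\begin{proof}
Clearly $e_{ij} (u) = 0$. Conversely, suppose that all $e_{ij}$ vanish at a
point. The equations $e_{ij} + e_{kl} = 0$ say that each of $y_{12}, y_{13},
y_{14}$ is the sum of the other two, so all three are zero. Then $x_i + x_j = x_k
+ x_l$ for all $i, j, k, l$, so the four $x_i$ are equal.
\end{proof}

Adding $tu$ to a point raises every $x_i$ by $t$, lowers every $r_{ij}$ by $2t$
and lowers $\gamma$ by $8t$. Each line parallel to $u$ therefore has a unique
point at which $\min_i x_i = 0$, a unique point at which $\min_{i \ne j} r_{ij} =
0$, and a unique point at which $\gamma = 0$. The next lemma is the main step in
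the proof of Theorem \ref{thm:main}.

\begin{lemma}
Let $z \in \RR^7$ satisfy $e_{ij} (z) \ge 0$ for all $i \ne j$.
\begin{enumerate}
\itemsep=0pt
\item[(i)] If $\gamma(z) = 0$ then $z$ is a nonnegative combination of the
$J_{ij}$.
\item[(ii)] If $\min_{i \ne j} r_{ij} (z) = 0$ then $z$ is a nonnegative
combination of the $J_{ij}$ and $S$.
\item[(iii)] If $\min_i x_i (z) = 0$ then $z$ is a nonnegative combination of the
$J_{ij}$, $Q_{ij}$ and $B_i$.
\end{enumerate}
\label{lem:key}
\end{lemma}
\begin{proof}
In each case it suffices, by Lemma \ref{lem:kernel} and the uniqueness just
noted, to find a combination $z'$ of the required kind which has the same values
$e_{ij}$ as $z$ and satisfies the same additional equation. We think of the
numbers $e_{ij} (z)$ as weights on the edges of the complete graph on $[4]$.

\noindent
(i) Take $z' = \frac{1}{4} \sum e_{kl} (z) \, J_{ij}$, where the sum is over the
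six pairs $\{i, j\}$. The table shows that $z'$ has the right weights and that
$\gamma(z') = 0$.

\noindent
(ii) Let $\mu$ be the smallest weight and take
\[ z' = \mu S + \frac{1}{4} \, \sum \, (e_{kl} (z) - \mu) \, J_{ij}. \]
Again $z'$ has the right weights. Since $\gamma(z') = -2\mu$, equation
(\ref{rel}) gives $\min r_{ij} (z') = 0$.

\noindent
(iii) For each of the three perfect matchings $\{ij, kl\}$ subtract from $z$ the
multiple $\frac{1}{2} \min(e_{ij} (z), e_{kl} (z)) \, Q_{ij}$. The remaining
weights are nonnegative and are supported on three edges, one from each matching.
These edges meet pairwise, so they form a star or a triangle.

If they form a star, let $c$ be its center. If they form the triangle on $[4] \sm
\{i\}$, subtract further the multiple of $B_i$ which reduces the smallest weight
on this triangle to zero, and let $c \ne i$ be the common vertex of the other two
edges. In both cases the weights which now remain are nonnegative and are
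supported on edges containing $c$. They are therefore the weights of a
nonnegative combination of those $J_{ab}$ for which $c \notin \{a, b\}$.

Let $z'$ be the sum of this combination and the vectors which were subtracted. It
has the same weights as $z$. Every vector used has nonnegative $x$-coordinates
and has $x_c = 0$, so $\min_i x_i (z') = 0$.
\end{proof}

\begin{proposition}
The cone $\kK$ has dimension $7$. Each of its sixteen defining inequalities
determines a different facet, and its extreme rays are spanned by the fourteen
vectors $J_{ij}$, $Q_{ij}$, $B_i$ and $S$.
\label{prop:rays}
\end{proposition}
\begin{proof}
Let $z \in \kK$. Then $z$ lies on the segment with endpoints
\[ z - \Big( \min_i x_i (z) \Big) \, u \qquad \text{and} \qquad
z + \frac{1}{2} \Big( \min_{i \ne j} r_{ij} (z) \Big) \, u. \]
Parts (iii) and (ii) of Lemma \ref{lem:key} apply to these two points. Hence the
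fourteen vectors generate $\kK$.

To see that each spans an extreme ray, we exhibit defining inequalities which are
tight at that vector and whose equations cut out a line. For $J_{12}$ take $x_3 =
0$ and $e_{ij} = 0$ for $\{i, j\} \ne \{3, 4\}$, and apply Lemma
\ref{lem:kernel}. For $Q_{12}$ take $x_1 = x_2 = x_3 = x_4 = e_{13} = e_{14} =
0$; these force $y_{12} = 0$ and $y_{13} = y_{14}$. For $B_1$ take $x_2 = x_3 =
x_4 = e_{12} = e_{13} = e_{14} = 0$; these force $y_{12} = y_{13} = y_{14} =
x_1$. For $S$ take all six equations $r_{ij} = 0$. By (\ref{rel}) they force
$e_{ij} = -\gamma/2$ for all $i \ne j$, and a point is determined by its values
of $\gamma$ and the $e_{ij}$.

All sixteen inequalities are strict at the sum of the fourteen vectors, so $\kK$
has dimension 7. Let $J'$ be the sum of the five $J_{ij}$ other than $J_{34}$. By
the table and (\ref{rel}), at the three points
\begin{equation}
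J_{23} + J_{24} + J_{34} + Q_{12} + Q_{13} + Q_{14}, \qquad J' + B_1, \qquad
J' + S
\label{points}
\end{equation}
the only tight inequality is $x_1 \ge 0$, $e_{12} \ge 0$ and $r_{12} \ge 0$,
respectively. By symmetry the sixteen inequalities define sixteen different
facets.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:main}.} Let $X$ be the closed convex hull of the
points $v(\Delta)$ for polytopal balanced 3-spheres $\Delta$. In view of
Propositions \ref{prop:ineq} and \ref{prop:rays}, it remains to show that $\kK
\subseteq X$. The cross-polytope gives $0 \in X$. By Examples \ref{ex1},
\ref{ex2} and \ref{ex3}, with the colors permuted, each of the fourteen vectors
$R$ is a limit of points $v(\Delta_n) / \lambda_n$, where $\Delta_n$ is polytopal
and $\lambda_n \to \infty$. For fixed $t \ge 0$ and large $n$ the point
$(t / \lambda_n) \, v(\Delta_n)$ lies between $0$ and $v(\Delta_n)$, so $tR \in
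X$. Thus $X$ contains all extreme rays of $\kK$ and, being convex, contains
$\kK$.
\qed

\vspace{0.1 in}
\noindent
{\bf Integer points.} Theorem \ref{thm:main} concerns the convex hull only. The
next result shows that the flag vectors actually fill it, in an asymptotic sense.

\begin{theorem}
Let $\kK_0 \subseteq \RR^7$ be a closed cone such that $\kK_0 \sm \{0\}$ lies in
the interior of $\kK$. Then all but finitely many integer points of $\kK_0$ have
the form $v(\Delta)$, where $\Delta$ is the boundary complex of a balanced
$4$-polytope.
\label{thm:lattice}
\end{theorem}
\begin{proof}
We first check that the vectors $h(\Delta) = v(\Delta) + S$ of polytopal $\Delta$
generate the group $\ZZ^7$. The group they generate contains $S = h(C_4 \ast
C_4)$, and hence all the $v(\Delta)$. It contains $J_{12} = v(C_6 \ast C_4)$ and
\[ Q_{12} = v(C_6 \ast C_6) - J_{12} - J_{34}, \]
together with their images under permutations of the colors. The $Q_{ij}$
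generate all integer vectors with $x = 0$ and with $y$ of even sum. The $J_{ij} -
Q_{ij}$ generate all those with $y = 0$ and with $x$ of even sum. The vector $S$
has $x$ of even sum and $y$ of odd sum, while $v(\Sigma_{3,3})$ has $x = (7, 1,
1, 4)$, of odd sum. This proves the assertion.

The functional $y_{12} + y_{13} + y_{14}$ is positive on all extreme rays of
$\kK$, so its level set at 1 meets $\kK$ in a polytope and meets $\kK_0$ in a
compact subset of the relative interior of that polytope. This subset remains in
the relative interior if the vertices of the polytope are moved slightly. By the
three examples of Section \ref{ineq} we can therefore choose polytopal complexes
$\Delta_1,\dots,\Delta_s$ so that the vectors $w_a = h(\Delta_a)$ generate a cone
$\kK_1$ which contains $\kK_0 \sm \{0\}$ in its interior. After enlarging the
list we may assume that the $w_a$ also generate the group $\ZZ^7$.

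The bounded set $\{\sum t_a w_a: 0 \le t_a \le 1\}$ contains finitely many
integer points. Express each of them as an integer combination of the $w_a$, and
let $N$ be an integer larger than the absolute values of all coefficients used.
By compactness, the distance from a point $z \in \kK_0$ to the complement of
$\kK_1$ is at least a fixed positive multiple of $\|z\|$. Hence for all but
finitely many integer points $z \in \kK_0$ we can write
\[ z + S - N \, \sum_a w_a = \sum_a \lambda_a w_a \]
with real numbers $\lambda_a \ge 0$. The point $\sum (\lambda_a - \lfloor
\lambda_a \rfloor) \, w_a$ is one of the finitely many integer points above. It
follows that $z + S = \sum n_a w_a$ for some positive integers $n_a$. Let
$\Delta$ be a balanced connected sum of $n_a$ copies of $\Delta_a$ for $1 \le a
\le s$. Then $\Delta$ is polytopal, and $h(\Delta) = z + S$ by (\ref{sum}). Thus
$v(\Delta) = z$.
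\end{proof}

\begin{remark} {\rm
The restriction to $\kK_0$ cannot be dropped. Since $f_{ij} \le f_i f_j$, every
balanced 3-manifold satisfies $h_{ij} \le h_i h_j$ and, by Lemma \ref{lem:ds},
also $h_{ij} \le h_k h_l$. Consequently no nonzero point on the rays spanned by
the $Q_{ij}$ or the $B_i$ has the form $v(\Delta)$. In particular the convex hull
of the flag vectors is not closed.
}
\label{rem:exact}
\end{remark}

\vspace{0.1 in}
\noindent
{\bf Flag complexes and the Charney--Davis inequality.} If $\Delta$ has $n$
vertices and $q$ edges then
\[ \gamma(v(\Delta)) = q - 5n + 16. \]
Davis and Okun \cite{DO} proved that $q \ge 5n - 16$ for every flag complex which
triangulates a rational homology 3-sphere. This is the 3-dimensional case of the
conjecture of Charney and Davis. We show that for balanced spheres it is the only
new linear inequality which flagness imposes.

\begin{theorem}
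The closed convex hull of the vectors $h(\Delta)$, as $\Delta$ ranges over the
balanced $3$-spheres which are flag complexes, is defined by {\rm (\ref{in1})},
{\rm (\ref{in2})} and
\[ h_{12} + h_{13} + h_{14} + 1 \ge h_1 + h_2 + h_3 + h_4. \]
It is a cone with $11$ facets and $13$ extreme rays, and it does not change if
$\Delta$ is required to be polytopal.
\label{thm:flag}
\end{theorem}
\begin{proof}
Let $\kK'$ be the cone defined by $x_i \ge 0$, $e_{ij} \ge 0$ and $\gamma \ge 0$.
Proposition \ref{prop:ineq} and the theorem of Davis and Okun show that
$v(\Delta) \in \kK'$ for every balanced 3-sphere $\Delta$ which is a flag
complex. Every $z \in \kK'$ lies on the segment joining $z - (\min_i x_i (z)) \,
u$ to $z + \gamma(z) \, u/8$. By parts (iii) and (i) of Lemma \ref{lem:key}, the
cone $\kK'$ is generated by the thirteen vectors $J_{ij}$, $Q_{ij}$ and $B_i$,
all of which belong to it. They span extreme rays, because $\kK' \subseteq \kK$
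by (\ref{rel}). The first two points in (\ref{points}) and the sum of all six
$J_{ij}$ show, as before, that the eleven inequalities define different facets.

The complexes of Examples \ref{ex1} and \ref{ex2} are polytopal flag complexes.
The argument used for Theorem \ref{thm:main} therefore shows that $\kK'$ is the
closed convex hull of the points $v(\Delta)$ for such complexes.
\end{proof}

Finally, (\ref{rel}), (\ref{deg}) and Proposition \ref{prop:ineq} measure how far
the Charney--Davis inequality can fail when $\Delta$ is balanced but is not a
flag complex.

\begin{corollary}
Let $\Delta$ be a balanced $3$-manifold with $n$ vertices and $q$ edges. For any
two colors $i \ne j$ we have
\[ q - 5n + 16 \ \ge \ - \sum_E \, (\deg E - 4), \]
where $E$ runs through the edges with colors $i, j$. Equality holds for the
spheres of Example \ref{ex3}.

In particular, $q \ge 5n - 16$ whenever there are two colors such that every edge
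with these colors lies in exactly four tetrahedra.
\label{cor:cd}
\end{corollary}

For a barycentric subdivision, colored by rank, the last hypothesis holds for the
three pairs $\{1, 3\}$, $\{1, 4\}$ and $\{2, 4\}$. The conclusion in that case is
the nonnegativity of the coefficient of ${\bf d}^2$ in the {\bf cd}-index
\cite{St2, Kar}. Corollary \ref{cor:cd} shows that one such pair is enough.

\end{document}
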